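\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sub}{{\rm Sub}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Return times and the double commutator lemma]{On return times and the double commutator lemma for invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Zheng's double commutator lemma for invariant random subgroups of a countable group of homeomorphisms of a Hausdorff space. Invariance of the measure is used only in a counting inequality of Kac type, by which the return times of a typical point generate a subgroup of finite index. The rest is the pigeonhole principle and elementary commutator identities. The proof does not involve conditional distributions or FC-groups, and the space need not be second countable.
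\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. Its subgroups form a closed subset $\Sub(G)$ of $\{0,1\}^{G}$, on which $G$ acts by conjugation. A Borel probability measure preserved by this action is called an \emph{invariant random subgroup} (IRS) of $G$, see \cite{AGV,Bowen,Vershik}. The point mass at a normal subgroup is an IRS, so one may ask which arguments about normal subgroups extend to IRSs. This note concerns one such argument.

We let groups act on the right and put $[g,h]=ghg^{-1}h^{-1}$. For an action $G\curvearrowright X$, the \emph{support} of $g\in G$ is $\supp(g)=\{x\in X:\ x\cdot g\neq x\}$, with no closure taken. The \emph{rigid stabilizer} of a subset $U\subseteq X$ is
\[
R_{G}(U)=\{g\in G:\ \supp(g)\subseteq U\}.
\]
We say that $g$ \emph{displaces} $U$ if $U\cap U\cdot g=\emptyset$. The following observation goes back at least to Higman \cite{Higman}, see also \cite[Lemma 4.1]{Nek}.

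\begin{lemma}[Double commutator lemma for normal subgroups]\label{normal}
If $G\curvearrowright X$ is faithful and some element of a normal subgroup $N$ displaces $U$, then $N$ contains $[R_{G}(U),R_{G}(U)]$.
\end{lemma}

Zheng \cite[Theorem 1.2]{Zheng} proved the following analogue for IRSs, assuming that $X$ is second countable. It is the basis of the results in \cite{Zheng} on topological full groups and branch groups.

\begin{theorem}[Double commutator lemma for IRS]\label{main}
Let a countable group $G$ act faithfully by homeomorphisms on a Hausdorff space $X$, and let $\mu$ be an ergodic IRS of $G$.
\begin{description}
\item [{(i)}] Unless $\mu=\delta_{\{id\}}$, $\mu$-a.e.\ subgroup $H$ contains $[R_{G}(U),R_{G}(U)]$ for some non-empty open set $U$, which may depend on $H$.
\item [{(ii)}] Assume that for every open set $V$, each point of $V$ is moved by some element of $R_{G}(V)$. Then for $\mu$-a.e.\ $H$, every point moved by $H$ has an open neighborhood $U$ with $[R_{G}(U),R_{G}(U)]\le H$.
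\end{description}
\end{theorem}

We give a short, self-contained proof of Theorem \ref{main}. Both parts follow from one statement that involves neither topology nor ergodicity. Call a sequence $(a_{n})_{n\ge0}$ in $G$ \emph{nested} if $a_{n}$ displaces $\supp(a_{n+1})$ for every $n$.

\begin{theorem}\label{nested}
Let a countable group $G$ act faithfully on a set $X$, and let $\mu$ be an IRS of $G$. Then $\mu$-a.e.\ $H$ has the following property: for every nested sequence $(a_{n})$ with $a_{0}\in H$, there is an $n$ such that $H$ contains the derived subgroup of $R_{G}(\supp(a_{n}))$.
\end{theorem}

The idea is as follows. Suppose $g\in H$ displaces $U$. If $a\in R_{G}(U)$ and $g$ also lies in $a^{-1}Ha$, then $H$ contains an element which equals $a$ on $U$ and is \emph{trivial outside} $U\cup U\cdot g$. Such elements $a$ are return times to the event $\{H:\ g\in H\}$, and a counting argument shows that they generate a subgroup of finite index in $R_{G}(U)$. Now do the same with a second element $h\in H$ such that $U$, $U\cdot g$ and $U\cdot h$ are pairwise disjoint. The supports of the two resulting elements of $H$ overlap only inside $U$, so their commutator is just $[a,b]$, where $a,b\in R_{G}(U)$ are the elements we started from.

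\subsection*{Relation to earlier work}

The proof in \cite[Sections 2, 3]{Zheng} has three stages. First, regular conditional distributions of sets of partial homeomorphisms are used to show that a finite index subgroup of $R_{G}(U)$ consists of restrictions to $U$ of elements of $H$. Nothing is recorded about these elements outside $U$. Second, a Goursat-type isomorphism and another family of conditional distributions show that $K/(K\cap H)$ is an FC-group, for some $K$ of finite index in $R_{G}(U)$. Third, conjugacy class arguments, different for (i) and (ii), are combined with repeated use of Lemma \ref{normal}. Quantitative forms of the first two stages appear in \cite[Lemmas 2.1, 2.2]{Neretin}. We know of no other proof of the theorem in this generality.

Proposition \ref{index} below sharpens the first stage by controlling supports, and its proof is a direct count. With this control the second stage and the conjugacy class arguments are no longer needed.

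Several ingredients have precedents. Le Boudec and Matte Bon \cite[Proposition 3.8]{LBMB1}, \cite[Section 3]{LBMB2} proved commutator lemmas for confined subgroups. They also multiply conjugates to obtain elements of small support whose restrictions generate a finite index subgroup of a rigid stabilizer, and then take commutators. In their setting finite index comes from B.~H.~Neumann's covering lemma, whose role is played here by Lemma \ref{kac}. Their theorem does not apply directly, since a typical subgroup of an IRS need not be confined. Working with three disjoint translates of a set is a standard device, which for IRSs appears in the work of Bencs and T\'oth \cite[Lemma 6.3]{BT}. Lemma \ref{kac} is a variant of Kac's lemma \cite{Kac} and may well be folklore. Its proof by disjoint translates is of the kind used by Meyerovitch and Weiss \cite[Section 2]{MW}. None of the results just quoted, including Lemma \ref{normal}, is assumed below.

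\subsection*{Organization of the paper}

Section \ref{sec:return} contains the counting lemma and the commutator identities. Theorems \ref{nested} and \ref{main} are proved in Section \ref{sec:rigid}.

\section{Return times and projections}\label{sec:return}

\subsection{Return times}

Let a countable group $\Gamma$ act on a probability space $(\Omega,\mu)$ preserving the measure, and let $A\subseteq\Omega$ be measurable. A \emph{return time} of $\omega\in A$ is an element $\gamma\in\Gamma$ with $\omega\cdot\gamma\in A$. Write $L(\omega)$ for the subgroup generated by the return times of $\omega$.

\begin{lemma}\label{kac}
We have $\int_{A}|\Gamma:L(\omega)|\,d\mu(\omega)\le1$. In particular $L(\omega)$ has finite index in $\Gamma$ for $\mu$-a.e.\ $\omega\in A$.
\end{lemma}

\begin{proof}
Suppose $\omega$ and $\omega'=\omega\cdot\gamma$ both lie in $A$. If $\delta$ is a return time of $\omega'$, then $\gamma$ and $\gamma\delta$ are return times of $\omega$, so $\delta\in L(\omega)$. Thus $L(\omega')\le L(\omega)$, and by symmetry $L(\omega')=L(\omega)$.

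Enumerate $\Gamma$, and let $A_{\gamma}$ be the set of $\omega\in A$ for which $\gamma$ is the first element of the coset $L(\omega)\gamma$. This set is measurable, because each set $\{\omega\in A:\ \delta\in L(\omega)\}$ is a countable union of finite intersections of translates of $A$.

The translates $A_{\gamma}\cdot\gamma$ are pairwise disjoint. Indeed, suppose $\omega\cdot\gamma=\omega'\cdot\delta$ with $\omega\in A_{\gamma}$ and $\omega'\in A_{\delta}$. Then $\gamma\delta^{-1}$ is a return time of $\omega$, and $L(\omega)=L(\omega')$. Hence the cosets $L(\omega)\gamma$ and $L(\omega')\delta$ coincide, and so do their first elements $\gamma$ and $\delta$. Since every coset has exactly one first element,
\[
\int_{A}|\Gamma:L(\omega)|\,d\mu(\omega)=\sum_{\gamma\in\Gamma}\mu(A_{\gamma})=\sum_{\gamma\in\Gamma}\mu(A_{\gamma}\cdot\gamma)\le1.\qedhere
\]
\end{proof}

\subsection{Projections to rigid stabilizers}

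The following is in force from now on.

\begin{assumption}[Standing assumption]
The group $G$ is countable and acts faithfully on a set $X$. We write $R(U)$ for $R_{G}(U)$, and $\mathcal{U}$ for the countable family $\{\supp(a):\ a\in G\}$.
\end{assumption}

Note that $R(U)$ preserves $U$ and that $g^{-1}R(U)g=R(U\cdot g)$. Rigid stabilizers of pairwise disjoint sets generate their direct product. For a subgroup $H\le G$ and disjoint sets $U,V\subseteq X$, put
\[
P_{H}(U,V)=\{a\in R(U):\ ac\in H\mbox{ for some }c\in R(V)\}.
\]
This is the projection of $H\cap(R(U)\times R(V))$ to the first factor, so it is a subgroup of $R(U)$.

\begin{fact}\label{identities}
Let $H$ be any subgroup of $G$.
\begin{description}
\item [{(i)}] If $g\in H$ displaces $U$, and $a\in R(U)$ satisfies $aga^{-1}\in H$, then $a\in P_{H}(U,U\cdot g)$.
\item [{(ii)}] If $U,V,W$ are pairwise disjoint, $a\in P_{H}(U,V)$ and $b\in P_{H}(U,W)$, then $[a,b]\in[H,H]$.
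\end{description}
\end{fact}

\begin{proof}
(i) The group $H$ contains $(aga^{-1})^{-1}g=a(g^{-1}a^{-1}g)$, and $g^{-1}a^{-1}g$ lies in $R(U\cdot g)$.

(ii) Choose $c\in R(V)$ and $d\in R(W)$ with $ac,bd\in H$. In the direct product $R(U)\times R(V)\times R(W)$ we have $[ac,bd]=[a,b]$.
\end{proof}

\section{Rigid stabilizers and typical subgroups}\label{sec:rigid}

\subsection{From return times to finite index}

The next proposition is all that we need to know about IRSs.

\begin{proposition}\label{index}
Let $\mu$ be an IRS of $G$. For $\mu$-a.e.\ $H$ the following holds:
\begin{equation}\label{eq:fi}
|R(U):P_{H}(U,U\cdot g)|<\infty\quad\mbox{whenever }g\in H\mbox{ displaces }U\in\mathcal{U}.
\end{equation}
\end{proposition}

\begin{proof}
There are countably many pairs $(g,U)\in G\times\mathcal{U}$, so we may fix one in which $g$ displaces $U$. Apply Lemma \ref{kac} to $\Gamma=R(U)$, acting on $(\Sub(G),\mu)$ by $H\cdot a=a^{-1}Ha$, and to $A=\{H:\ g\in H\}$. The return times of $H\in A$ are the elements $a\in R(U)$ with $aga^{-1}\in H$. By Fact \ref{identities}(i) they lie in $P_{H}(U,U\cdot g)$. This subgroup therefore has finite index for $\mu$-a.e.\ $H\in A$.
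\end{proof}

\subsection{Three disjoint translates}

Let $(a_{n})$ be a nested sequence and write $U_{n}=\supp(a_{n})$. Since $a_{n}$ displaces $U_{n+1}$ and preserves $U_{n}$, we have
\begin{equation}\label{eq:annuli}
U_{n+1}\subseteq U_{n}\quad\mbox{and}\quad U_{n+1}\cdot a_{n}\subseteq U_{n}\setminus U_{n+1}.
\end{equation}

\begin{lemma}\label{three}
If $K$ has finite index in $R(U_{n})$, then there are $m>n$ and $k,l\in K$ such that $U_{m}$, $U_{m}\cdot k$ and $U_{m}\cdot l$ are pairwise disjoint.
\end{lemma}

\begin{proof}
All $a_{i}$ with $i\ge n$ lie in $R(U_{n})$, so there are $n\le i<j<m$ with $a_{i}K=a_{j}K=a_{m}K$. Take $k=a_{m}^{-1}a_{i}$ and $l=a_{m}^{-1}a_{j}$. As $a_{m}$ preserves $U_{m}$, it follows from (\ref{eq:annuli}) that the three sets
\[
U_{m}\cdot k\subseteq U_{i}\setminus U_{i+1},\qquad U_{m}\cdot l\subseteq U_{j}\setminus U_{j+1},\qquad U_{m}\subseteq U_{j+1}
\]
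are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
By Proposition \ref{index}, it suffices to treat a subgroup $H$ that satisfies (\ref{eq:fi}). Let $(a_{n})$ be any nested sequence with $a_{0}\in H$, and let $U_{n}=\supp(a_{n})$.

\smallskip
\textbf{Step I} (Three disjoint translates under $H$). The element $a_{0}$ displaces $U_{1}$, so $P_{H}(U_{1},U_{1}\cdot a_{0})$ has finite index in $R(U_{1})$. Each element of this subgroup agrees on $U_{1}$ with an element of $H$. Hence Lemma \ref{three} gives a set $V=U_{m}\subseteq U_{1}$ and $g,h\in H$ such that $V$, $V\cdot g$ and $V\cdot h$ are pairwise disjoint.

\smallskip
\textbf{Step II} (A finite index subgroup whose commutators lie in $H$). By (\ref{eq:fi}), the intersection $P_{H}(V,V\cdot g)\cap P_{H}(V,V\cdot h)$ has finite index in $R(V)$. Its normal core $N$ in $R(V)$ has finite index as well, and $[N,N]\le H$ by Fact \ref{identities}(ii).

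\smallskip
\textbf{Step III} (Removing the finite index). Lemma \ref{three}, applied to $N$, gives a set $W=U_{r}\subseteq V$ and $k,l\in N$ such that $W$, $W\cdot k$ and $W\cdot l$ are pairwise disjoint. Since $R(W)\le R(V)$ normalizes $N$, Fact \ref{identities}(i) shows that
\[
P_{N}(W,W\cdot k)=P_{N}(W,W\cdot l)=R(W).
\]
Fact \ref{identities}(ii), applied to $N$, now gives $[R(W),R(W)]\le[N,N]\le H$.
\end{proof}

\subsection{Groups of homeomorphisms}

It remains to construct nested sequences.

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ is Hausdorff, a homeomorphism that moves a point displaces an open neighborhood of that point. In particular supports are open. Let $H$ belong to the set of full measure given by Theorem \ref{nested}.

(i) If $R(U)$ is trivial for some non-empty open set $U$, there is nothing to prove, so assume otherwise. The trivial subgroup is fixed by conjugation. As $\mu$ is ergodic and $\mu\neq\delta_{\{id\}}$, it has measure zero, so we may assume that $H$ contains some $a_{0}\neq id$. Given $a_{n}\neq id$, choose a non-empty open set $O$ displaced by $a_{n}$, and then $a_{n+1}\in R(O)\setminus\{id\}$. The resulting sequence is nested and all its supports are non-empty and open. Theorem \ref{nested} gives the claim.

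(ii) Let $x$ be any point moved by an element $a_{0}\in H$. Given $a_{n}$ moving $x$, choose an open neighborhood $O$ of $x$ displaced by $a_{n}$. By hypothesis there is $a_{n+1}\in R(O)$ moving $x$. The resulting sequence is nested and all its supports are open neighborhoods of $x$. Theorem \ref{nested} again gives the claim. The null set discarded does not depend on $x$.
\end{proof}

\end{document}
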